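# Stochastic thermodynamics from a faulty record alone: Exact Jarzynski equalities and a detector speed limit with or without feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jarzynski equality fails when the work is computed from a faulty measurement record $\mathbf y$. Wächtler, Strasberg and Brandes asked whether it can be restored as $\langle e^{-\beta(W_m-\Delta F)-G[\mathbf y]}\rangle=1$, where $W_m$ is the measured work. We construct such a $G$ from the driving and the detector calibration, without knowledge of the kinetics of the system. Requiring the corrected weight to have finite variance and to reproduce the final Gibbs state, we find necessary and sufficient conditions for its existence. They cover memoryless detectors and a large class of detectors with finite bandwidth, for which they take the form of a sharp speed limit. For a two-level system with gap $\omega$, read with error probability $\eta$ and bandwidth $\Gamma$, a real $G$ exists if and only if $\beta|\dot\omega|\le(1-2\eta)\Gamma$. For slow ramps our weight has asymptotically the least possible worst-case sampling cost. We then include feedback based on the same record. For these finite-bandwidth detectors no deterministic controller admits a correction, whereas an arbitrarily weak randomization of the controller restores it. Finally, we recover the true efficacy of a Brownian information ratchet exactly from its faulty record.

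## 1. Introduction

The Jarzynski equality (JE) turns nonequilibrium work measurements into equilibrium free energies [1–3]. It is useful because it holds whatever the kinetics of the system may be. An experimentalist has to know how she changes the energy landscape, but not how the system relaxes in it.

Measurement errors endanger this property. Wächtler, Strasberg and Brandes [4] showed that the exponential average of the measured work $W_m$ equals an average over hidden backward trajectories, which in general depends on the kinetics. They also argued that the feedback relation of Sagawa and Ueda [5] can be verified only by a "superobserver" who sees the true trajectory. They left it as an open problem to find a nontrivial functional $G$ of the record $\mathbf y$ with

$$\big\langle e^{-\beta(W_m[\mathbf y]-\Delta F)-G[\mathbf y]}\big\rangle=1. \tag{1}$$

Several partial answers are known. The bias can be removed if the error on the work is independent of the work or linearly correlated with it [6,7]. Finite detector bandwidth has been treated through corrected rates, effective temperatures and simulations of a kinetic model [8–10]. The most general result is due to Potts and Samuelsson [11], with quantum counterparts in Refs. [12,13]. Their inferable entropy production is a functional of the record, but evaluating it requires the kinetics or the probabilities of entire forward and backward records. Recent work addresses kinetic inference and entropy bounds under mislabelling and dead times [14,15], and feedback with singular measurement channels [16].

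Here we ask for a $G$ that is as independent of the kinetics as the work itself, and we determine when it exists. Our constructions use familiar statistical tools: inversion of a noise channel [17,18], changes of measure for jump processes [19], and product estimators for exponentials of integrals [20]. Obstructions to non-negative unbiased estimation in other settings are discussed in Ref. [21]. The new results are the exact equality for detectors with memory and the converse statements, which apply to arbitrary functionals of the record and yield the speed limit and the restrictions on feedback.

*Outline:* Section 2 defines what we mean by a correction and reduces the problem to a linear equation. Section 3 solves it without feedback and Section 4 with feedback. Each treats the general case first, followed by an overdamped Brownian particle (OBP) and a two-level system (TLS). Section 5 relates our results to mutual information and to Ref. [11], and Section 6 concludes. The longer derivations are in the appendix.

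## 2. Corrections to the Jarzynski equality for a driven system in a heat bath

Consider a system with finitely many states $z$ and Hamiltonian $H_t(z)$, $0\le t\le t_f$. It starts in equilibrium at inverse temperature $\beta$, with partition function $Z_0$. In continuous time $H_t$ is continuous and piecewise continuously differentiable, and $\partial_t$ denotes the right derivative. In discrete time the Hamiltonian changes by $\delta H_k=H_{k+1}-H_k$ while the system is in $z_k$, after which the system moves to $z_{k+1}$. The work along a trajectory $\mathbf z$ is, respectively,

$$W[\mathbf z]=\int_0^{t_f}dt\,\partial_tH_t(z(t)),\qquad W[\mathbf z]=\sum_{k=0}^{N-1}\delta H_k(z_k). \tag{2}$$

The measured work $W_m$ is obtained by inserting the record $\mathbf y$ in place of $\mathbf z$.

By a *kinetics* we mean any choice of bounded time-dependent rates, or of transition matrices, obeying detailed balance with respect to the current Hamiltonian. For every kinetics and every state $x$ [2],

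$$\big\langle e^{-\beta W}\delta_{z(t_f),x}\big\rangle=e^{-\beta H_{t_f}(x)}/Z_0 . \tag{3}$$

Summing over $x$ gives the JE. The detector is calibrated and does not act back on the system. It produces the record $\mathbf y$ with probability $\mathcal P_m[\mathbf y|\mathbf z]$.

Taken literally, Eq. (1) has the empty solution $G=-\beta(W_m-\Delta F)$. One could also ignore the driven process and apply free energy perturbation to an initial equilibrium reading. We exclude such solutions by asking for what the true work delivers, namely Eq. (3). We call a real weight $\Phi[\mathbf y]$ of finite variance a *correction* if

$$\big\langle \Phi[\mathbf y]\,\delta_{z(t_f),x}\big\rangle=e^{-\beta H_{t_f}(x)}/Z_0\quad\text{for every kinetics and every }x. \tag{4}$$

Equivalently, $\Phi$ can stand in for $e^{-\beta W}$ however the experiment is continued after $t_f$.

Any correction gives $\langle\Phi\rangle=e^{-\beta\Delta F}$. If $\Phi\ge0$, we write $\Phi=e^{-\beta W_m-G}$ with $G\in(-\infty,\infty]$ and obtain Eq. (1). We then say that a *real $G$* exists.

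**Result 1.** *A weight of finite variance is a correction if and only if*

$$\int\mathcal D[\mathbf y]\,\mathcal P_m[\mathbf y|\mathbf z]\,\Phi[\mathbf y]=e^{-\beta W[\mathbf z]}\quad\text{for every trajectory }\mathbf z. \tag{5}$$

*This holds in discrete time for any detector with finitely many readings, and in continuous time for the jump detectors of Section 3.1.*

Sufficiency is immediate from Eq. (3), and necessity is derived in A.2. Thus errors on different trajectories cannot cancel for all kinetics at once. Conversely, a solution of Eq. (5) gives $\langle\Phi\rangle=\langle e^{-\beta W}\rangle$ even for non-Markovian dynamics. For the OBP, whose state space is continuous, we take Eq. (5) as the definition of a correction.

## 3. Corrected Jarzynski equality without feedback

### 3.1. General case

**Memoryless detector.** We begin with the model of Ref. [4], in which $\mathcal P_m[\mathbf y|\mathbf z]=\prod_kp_m(y_k|z_k)$.

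**Result 2.** *A correction exists if and only if each of the equations*

$$\sum_yp_m(y|z)\,\phi_k(y)=e^{-\beta\delta H_k(z)}\quad\text{for all }z \tag{6}$$

*has a solution $\phi_k$. A real $G$ exists if and only if each has a non-negative solution. One may then take $\Phi=\prod_k\phi_k(y_k)$. If the matrix $p_m$ is square and invertible, this is the only correction.*

The product clearly satisfies Eq. (5). Conversely, fix all $z_l$ with $l\neq k$ in Eq. (5), sum over the corresponding $y_l$, and divide by $\prod_{l\ne k}e^{-\beta\delta H_l(z_l)}$. What remains is Eq. (6), with $\phi_k\ge0$ if $\Phi\ge0$. Uniqueness holds because a tensor product of invertible matrices is invertible.

**Detector with finite bandwidth.** For $N\to\infty$ a memoryless detector supplies infinitely many independent readings per unit time. A real detector lags behind the system, and its errors persist. We therefore let the reading jump from $y$ to $y'$, within a finite set, at a rate $w_{yy'}(z)$. Each rate either vanishes identically or is positive for all $z$.

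Let $w_y=\sum_{y'\ne y}w_{yy'}$. A record with jumps $y_{i-1}\to y_i$ at times $t_1<\dots<t_n$ has the density

$$\mathcal P_m[\mathbf y|\mathbf z]=\exp\Big[-\int_0^{t_f}dt\,w_{y(t)}(z(t))\Big]\prod_{i=1}^nw_{y_{i-1}y_i}(z(t_i)). \tag{7}$$

The initial correlation between system and detector depends on the unknown kinetics. We therefore require Eq. (4) for each initial reading separately.

Put $c_t(z)=-\beta\,\partial_tH_t(z)$. For given $t$ and $y$, consider the linear equations

$$c_t(z)=a_t(y)+\sum_{y'\ne y}\big[b_t(y,y')-1\big]\,w_{yy'}(z)\quad\text{for all }z \tag{8}$$

in the unknowns $a_t(y)$ and $b_t(y,y')$. They involve only the driving and the detector.

We call a reading $y$ *lockable* if no linear combination of its exit rates $w_{yy'}(z)$ is a nonzero constant function of $z$. The name is explained below. The property is generic for detectors with no more readings than the system has states.

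**Result 3.** *(i) If Eq. (8) is solvable for all $t$ and $y$, then*

$$\Phi[\mathbf y]=\exp\Big[\int_0^{t_f}dt\,a_t(y(t))\Big]\prod_{i=1}^nb_{t_i}(y_{i-1},y_i) \tag{9}$$

*is a correction. It defines a real $G$ if $b\ge0$.*

*(ii) If any correction exists, then Eq. (8) is solvable at $t=0$ for every reading, and at every $t<t_f$ for every lockable reading. If a real $G$ exists, these solutions can be chosen with $b\ge0$.*

*Hence the conditions in (i) are necessary and sufficient for every protocol if all readings are lockable. They are also necessary and sufficient for every jump detector if $H_t$ is linear in $t$.*

To show (i), note first that $a$ and $b$ can be chosen bounded and measurable in $t$. Indeed, by Carathéodory's theorem only finitely many linearly independent sets of generators are needed. Then $\Phi$ grows at most exponentially with $n$ and has finite variance.

Equation (8) reads $a_t-w_y=c_t-\sum_{y'}b_tw_{yy'}$. Multiplying Eqs. (7) and (9) therefore gives

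$$\Phi[\mathbf y]\,\mathcal P_m[\mathbf y|\mathbf z]=e^{-\beta W[\mathbf z]}\,\mathcal P'_m[\mathbf y|\mathbf z], \tag{10}$$

where $\mathcal P'_m$ is Eq. (7) with the rates $b_tw_{yy'}$. Its integral over records is the Dyson series of a master equation with bounded rates. This conserves normalization whatever the signs of the rates, so Eq. (5) follows.

Part (ii) is derived in A.3 and A.4, with no assumption on the form of $\Phi$. The idea is that Eq. (5) is linear in $\mathcal P_m$, so trajectories may be superposed with negative coefficients. For a lockable reading, such a superposition cancels all exit rates and holds the detector still up to any chosen time. From there the detector must reproduce the instantaneous power through its next jump.

**Speed limit.** Consider a detector that repeats a faulty measurement at random times with rate $\Gamma$, where only changes of the reading are visible. Then $w_{yy'}(z)=\Gamma p_m(y'|z)$. We take $p_m$ square, invertible and with positive entries. For two states this is the model of Ref. [8] with reading errors added.

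Define the deconvolved energy $\hat H_t$ and work $\hat W$ by

$$\sum_yp_m(y|z)\hat H_t(y)=H_t(z),\qquad \hat W[\mathbf y]=\int_0^{t_f}dt\,\partial_t\hat H_t(y(t)). \tag{11}$$

For each $y$, the constant function and the $p_m(y'|\cdot)$ with $y'\ne y$ form a basis. Thus every reading is lockable, and Eq. (8) has a unique solution. Substitution shows that it is

$$a_t(y)=-\beta\,\partial_t\hat H_t(y),\qquad b_t(y,y')=1-\frac\beta\Gamma\big[\partial_t\hat H_t(y')-\partial_t\hat H_t(y)\big].$$

Equation (1) then holds with

$$G[\mathbf y]=\beta(\hat W-W_m)-\sum_{i=1}^n\ln\Big(1-\frac\beta\Gamma\big[\partial_t\hat H_{t_i}(y_i)-\partial_t\hat H_{t_i}(y_{i-1})\big]\Big), \tag{12}$$

provided no argument of a logarithm is negative. The first term removes the reading errors, and the second removes the lag.

By Result 3, *a real $G$ exists if and only if, for all $t<t_f$,*

$$\beta\Big[\max_y\partial_t\hat H_t(y)-\min_y\partial_t\hat H_t(y)\Big]\le\Gamma . \tag{13}$$

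The condition is local in time, so adding idle periods before or after the driving does not help. Above the limit, Eq. (9) still gives $e^{-\beta\Delta F}$ exactly, but every correction must take negative values.

### 3.2. Overdamped Brownian motion

Let $H_k(z)=U(z)+f_k(z-\mu_k)^2$, where the landscape $U$ is arbitrary and unknown. The readings carry independent Gaussian errors of variance $\sigma_m^2$. We write $\delta f_k=f_{k+1}-f_k$ and assume $s_k\equiv1-2\beta\sigma_m^2\delta f_k>0$.

For a quadratic polynomial $Q$ with leading coefficient $\alpha$, Gaussian smoothing with variance $u$ maps $e^{-Q}$ to

$$(1+2\alpha u)^{-1/2}\exp\Big[-Q+\frac{u\,Q'^2}{2(1+2\alpha u)}\Big].$$

These maps compose additively in $u$. Equation (6) is therefore solved by $Q=\beta\delta H_k$ and $u=-\sigma_m^2$, which gives

$$G[\mathbf y]=\sum_k\left[\frac{\beta^2\sigma_m^2\,\delta H_k'(y_k)^2}{2s_k}+\frac12\ln s_k\right]. \tag{14}$$

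Gaussian smoothing is injective, by uniqueness of the Laplace transform. This is therefore the only solution of Eq. (5).

For constant stiffness, $G$ is the constant known for independent Gaussian work errors [6,7]. For smooth driving and $N\to\infty$, the second term tends to $-\beta\sigma_m^2\Delta f$, the constant found in Ref. [4] for $U=0$. Equation (14) holds for any $U$ and for steps of finite size.

### 3.3. Two-level system

Let $z\in\{0,1\}$ and $H_t(z)=\omega(t)z$. A reading is wrong with probability $0<\eta<1/2$. Equation (11) gives

$$\hat W=\frac{W_m-\eta\Delta\omega}{1-2\eta}.$$

**Memoryless detector.** The solution of Eq. (6) is

$$\phi_k(0)=\frac{1-\eta-\eta e^{-\beta\delta\omega_k}}{1-2\eta},\qquad \phi_k(1)=\frac{(1-\eta)e^{-\beta\delta\omega_k}-\eta}{1-2\eta}. \tag{15}$$

A real $G$ exists precisely when $\beta|\delta\omega_k|\le\ln[(1-\eta)/\eta]$ at every step.

For continuous driving, $\ln\Phi=-\beta\hat W+O(1/N)$ uniformly in the record. Hence

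$$\lim_{N\to\infty}\big\langle e^{-\beta(\hat W-\Delta F)}\big\rangle=1 . \tag{16}$$

This is a rescaling of the type discussed in Ref. [7]. It requires neither the factorization approximation nor the backward master equation used for this model in Ref. [4].

**Finite bandwidth.** Define $v(t)=\beta\dot\omega(t)/[(1-2\eta)\Gamma]$. Equation (9) yields the exact equality

$$\Big\langle e^{-\beta(\hat W-\Delta F)}\prod_{\text{jumps }0\to1}[1-v(t_i)]\prod_{\text{jumps }1\to0}[1+v(t_i)]\Big\rangle=1 . \tag{17}$$

The products run over the jumps of the *detector*. The equality holds even if the system is much faster than the detector, so that most of its transitions are missed. Condition (13) becomes

$$\beta|\dot\omega(t)|\le(1-2\eta)\,\Gamma . \tag{18}$$

**Sampling cost.** For a correction $\Phi$ and a given initial reading, let

$$R=\sup_{\mathbf z}\;e^{2\beta W[\mathbf z]}\int\mathcal D[\mathbf y]\,\mathcal P_m[\mathbf y|\mathbf z]\,\Phi^2,\qquad S=\Gamma\int_0^{t_f}dt\,v^2 . \tag{19}$$

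Thus $R$ is the worst-case factor by which the detector inflates the second moment. A perfect detector has $R=1$.

In A.5 we show that *every* correction, of either sign, obeys

$$\ln R\ge \frac S2=\frac{\beta^2}{2(1-2\eta)^2\Gamma}\int_0^{t_f}dt\,\dot\omega^2 . \tag{20}$$

The weight in Eq. (17) has $\ln R\le(1-\eta)S$ for every protocol. For a linear ramp it also satisfies

$$\ln R\le\frac S2\Big[1+(2|v|+v^2)^2+\frac1{2\Gamma t_f}\Big]. \tag{21}$$

It therefore attains the bound (20) asymptotically for $|v|\ll1$ and $\Gamma t_f\gg1$.

## 4. Corrected Jarzynski equality with feedback

### 4.1. General case

Now let a controller take finitely many decisions, each among finitely many options. A decision may depend on the record so far, on earlier decisions and on a random number. The sequence of decisions $\lambda$ fixes the protocol.

We denote by $\kappa[\lambda|\mathbf y]$ the product of the decision probabilities. It equals 0 or 1 for a deterministic controller. As in Ref. [23], the joint probability is $\mathcal P_\lambda[\mathbf z]\,\mathcal P_m[\mathbf y|\mathbf z]\,\kappa[\lambda|\mathbf y]$, where $\mathcal P_\lambda$ is the trajectory probability for the fixed protocol $\lambda$.

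We call a weight $\Phi[\mathbf y,\lambda]$ of finite variance a correction if, for every kinetics, every $x$ and every possible protocol $\lambda'$,

$$\big\langle\Phi\,\delta_{\lambda,\lambda'}\,\delta_{z(t_f),x}\big\rangle=q(\lambda')\,e^{-\beta H^{\lambda'}_{t_f}(x)}/Z_0 . \tag{22}$$

Here $q$ is a fixed, strictly positive probability distribution. Its choice only rescales $\Phi$ for each protocol. Multiplying by $e^{\beta\Delta F(\lambda')}$ and summing gives $\langle\Phi e^{\beta\Delta F(\lambda)}\rangle=1$, which is Eq. (1) under feedback.

**Result 4.** *(i) If $\Phi$ is a correction under feedback, then for each $\lambda$*

$$\Phi_\lambda[\mathbf y]=\kappa[\lambda|\mathbf y]\,\Phi[\mathbf y,\lambda]/q(\lambda) \tag{23}$$

*is a correction for the fixed protocol $\lambda$.*

*(ii) If $\kappa$ is bounded away from zero, a correction (a real $G$) exists under feedback if and only if one exists for each fixed protocol.*

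*(iii) For a jump detector with a lockable reading, no deterministic controller that chooses between two or more protocols admits a correction, even one with negative values.*

Inserting the joint probability in Eq. (22) gives Eq. (4) for $\Phi_\lambda$. Its variance is finite because $\kappa^2\le\kappa$. This proves (i), and shows that feedback never relaxes the speed limit.

For (ii), solve Eq. (23) for $\Phi$. This is inverse probability weighting [24], and it gives

$$G[\mathbf y,\lambda]=G_\lambda[\mathbf y]+\ln\frac{\kappa[\lambda|\mathbf y]}{q(\lambda)}, \tag{24}$$

with $G_\lambda$ taken from Section 3. The randomization may be arbitrarily weak, at the price of a factor $1/\kappa$ in the second moment.

For (iii), we show in A.4 that every correction for a fixed protocol is strictly positive on the record that stays at a lockable reading throughout. By Eq. (23), this one record must be able to trigger every protocol. A deterministic controller assigns only one protocol to it.

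### 4.2. Overdamped Brownian motion

The unique weight of Section 3.2 is positive on all records. By Eq. (23), deterministic feedback again admits no correction. The observer can nevertheless measure the true efficacy $\gamma=\langle e^{-\beta(W-\Delta F)}\rangle$ of Ref. [5].

**Information ratchet.** Keep the stiffness $f$ fixed. At step $k$, move the trap by $d_k>0$ if $y_k\ge\theta_k$, and leave it in place otherwise. Both $d_k$ and $\theta_k$ may depend on earlier decisions, and $U$ is arbitrary.

A move has $\delta H_k(z)=-2fd_k(z-\mu_k-d_k/2)$. With $\ell_k=2\beta fd_k\sigma_m^2$, completing the square gives

$$p_m(y|z)\,e^{-\beta\delta H_k(y)-\ell_k^2/2\sigma_m^2}=e^{-\beta\delta H_k(z)}\,p_m(y-\ell_k|z). \tag{25}$$

Integrated over $y\ge\theta_k+\ell_k$, the right-hand side equals $e^{-\beta\delta H_k(z)}$ times the true probability of the move.

Let $\chi[\mathbf y]=0$ if some reading falls in its gap $[\theta_k,\theta_k+\ell_k)$, and $\chi[\mathbf y]=1$ otherwise. For a fixed sequence of decisions, the records with $\chi=1$ form a product of half-lines. Applying Eq. (25) to each move, we obtain

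$$\Big\langle\chi[\mathbf y]\,\exp\Big[-\beta(W_m-\Delta F)-\sum_{\text{moves}}\frac{\ell_k^2}{2\sigma_m^2}\Big]\Big\rangle=\gamma . \tag{26}$$

Runs with $\chi=0$ enter the average as zeros. The experiment itself is unchanged, and Eq. (26) holds for any number of steps and any kinetics.

As a check, take one step from equilibrium with $U=0$, $\mu=0$, $\theta=L$ and $d=2L$. The regions below and above the gap each contribute

$$\tfrac12\,\mathrm{erfc}\Big[-L\big/\sqrt{1/(\beta f)+2\sigma_m^2}\Big].$$

Their sum is the efficacy found in Ref. [5]. It decreases with $\sigma_m$, whereas the uncorrected average in Ref. [4] increases.

### 4.3. Two-level system

**Memoryless detector.** Suppose the two possible readings $y$ at step $l$ deterministically trigger different protocols. By Result 2, $\Phi_\lambda$ must be the product of the factors (15). By Eq. (23), the factor at step $l$ must vanish on the opposite reading. A correction therefore exists if and only if

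$$e^{-\beta\delta H_l^{(y)}(z)}\propto p_m(y|z)\quad\text{for both }y .$$

In words, the quench must turn the Bayesian update of the Gibbs state into the new Gibbs state. This is the reversible feedback of Ref. [25].

The conditional swap of Ref. [4] does nothing for one reading and so fails this test. Once it is randomized, it admits a correction. A real $G$ then exists if and only if $2\beta|\omega|\le\ln[(1-\eta)/\eta]$.

**Finite bandwidth.** Deterministic feedback is excluded by Result 4(iii). For a randomized controller with $\kappa$ bounded away from zero, Eqs. (17) and (24) give a real $G$ precisely when all its protocols obey Eq. (18).

The efficacy remains accessible without randomization if a single decision is taken before the driving starts. The weight (9) then involves only the later record, and it satisfies Eq. (5) for whichever reading is present at the decision. Hence $\langle\Phi_\lambda e^{\beta\Delta F(\lambda)}\rangle=\gamma$.

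## 5. Corrected Jarzynski equality and mutual information

Choose $q$ to be the actual distribution of protocols. The last term of Eq. (24) is then the stochastic transfer of information from the record to the decisions. For a single decision it is their stochastic mutual information. The observer knows this quantity, since she has programmed the controller.

Let $p[\lambda|\mathbf z]=\int\mathcal D[\mathbf y]\,\mathcal P_m[\mathbf y|\mathbf z]\kappa[\lambda|\mathbf y]$. Results 1 and 4 imply that every correction satisfies

$$\langle\Phi\,|\,\mathbf z,\lambda\rangle=e^{-\beta W[\mathbf z]-I[\mathbf z,\lambda]},\qquad I[\mathbf z,\lambda]=\ln\frac{p[\lambda|\mathbf z]}{q(\lambda)} . \tag{27}$$

The right-hand side is the Sagawa–Ueda weight [5,23], with the decisions as measurement outcomes. Every correction is thus an unbiased estimate of the superobserver's weight. Whenever a correction exists, no superobserver is needed to test the relation.

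Potts and Samuelsson [11] condition in the opposite direction and define

$$e^{-\sigma_{\rm cg}[\mathbf y]}=\langle e^{-\beta(W-\Delta F)}|\mathbf y\rangle .$$

This quantity always exists, but it depends on the posterior distribution of $\mathbf z$ and hence on the kinetics. Ours depends only on the driving and the detector, but exists only under the conditions above.

Without feedback, Jensen's inequality applied to the two conditional averages brackets the true dissipation:

$$\langle\sigma_{\rm cg}\rangle\le\beta(\langle W\rangle-\Delta F)\le\beta(\langle W_m\rangle-\Delta F)+\langle G\rangle . \tag{28}$$

The left inequality is that of Ref. [11]. The right one follows from Eq. (5).

## 6. Conclusions and Outlook

We have answered the question of Ref. [4] with functionals $G$ that are explicit and independent of the kinetics. They are given by Eq. (6) for memoryless detectors, Eqs. (9) and (12) for detectors with finite bandwidth, and Eq. (24) under randomized feedback. The converse statements show that the speed limit and the failure of deterministic feedback apply to every correction, whatever its form.

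Equation (17) needs only the recorded jump times, the gap protocol and two detector parameters. Within this detector model, it removes exactly the type of bandwidth bias that was estimated by simulation in Ref. [10]. Since the derivation of Eq. (10) allows any number in place of $\beta$, the same records also determine the generating function of the true work.

Our results have definite limits. The detector must be calibrated and free of back-action. The general converse statements assume finitely many states and a weight of finite variance. For readings that are not lockable, we have shown Eq. (8) to be necessary only at the initial time, so protocols that are nonlinear in time remain unclassified for such detectors. Detectors with unobserved internal states and quantum measurements are also left open.

## Appendix

### A.1. Integrability for jump detectors

Fix the initial reading. The measure $\mathcal D[\mathbf y]$ sums over sequences of allowed jumps and integrates over their ordered times. If there are $r$ readings and $n$ denotes the number of jumps, then $\int\mathcal D[\mathbf y]B^n\le e^{rBt_f}$ for any $B>0$.

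Let all allowed rates lie in $[w_-,w_+]$ with $w_->0$. Then

$$e^{-rw_+t_f}\,w_-^n\le\mathcal P_m[\mathbf y|\mathbf z]\le w_+^n .$$

Finite variance for even one kinetics therefore implies $\int\mathcal D[\mathbf y]\,\Phi^2w_-^n<\infty$. By the Cauchy–Schwarz inequality, for any set $E$ of records and any $B>0$,

$$\int_E\mathcal D[\mathbf y]\,|\Phi|B^n\le\Big(\int_E\mathcal D[\mathbf y]\,\Phi^2w_-^n\Big)^{1/2}\Big(\int_E\mathcal D[\mathbf y]\,(B^2/w_-)^n\Big)^{1/2}<\infty . \tag{A.1}$$

In particular, the left-hand side of Eq. (5) is bounded in $\mathbf z$. By dominated convergence, it is also continuous in the jump times of $\mathbf z$.

### A.2. Derivation of Result 1

Let $D[\mathbf z]$ be the difference of the two sides of Eq. (5). Equations (3) and (4) give

$$\langle D[\mathbf z]\,\delta_{z(t_f),x}\rangle=0\quad\text{for every kinetics and every }x. \tag{A.2}$$

We must show that $D=0$. Below we use kinetics with some vanishing transition rates or probabilities. Since $D$ is bounded, Eq. (A.2) extends to these by continuity even if it is assumed only for strictly positive ones.

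*Discrete time.* Let

$$u(x',x)=\langle D(z_0,\dots,z_{N-1},x)\,\delta_{z_{N-1},x'}\rangle,$$

which does not involve the last transition matrix $T$. Equation (A.2) reads $\sum_{x'}u(x',x)T(x'\to x)=0$.

Taking $T$ to be the identity gives $u(x,x)=0$. Taking a $T$ that connects only $x'$ and $x$ then gives $u(x',x)=0$. Hence, for each fixed $x$, the function $D(\,\cdot\,,x)$ satisfies Eq. (A.2) with $N-1$ steps. Induction reduces the claim to $N=0$, where it holds because the Gibbs state is strictly positive.

*Continuous time.* We use induction on the number $j$ of system jumps. Setting all rates to zero gives $D=0$ on constant trajectories.

Assume $D=0$ on trajectories with fewer than $j$ jumps. Consider a trajectory $x_0\to\dots\to x_j$ with jump times $0<s_1<\dots<s_j<t_f$, and choose disjoint windows $J_i$ around the $s_i$. During $J_i$, allow only the transitions between $x_{i-1}$ and $x_i$, with rates

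$$\epsilon_i\,e^{-\beta[H_t(x')-H_t(x)]/2}\quad\text{for }x\to x' .$$

All other rates are zero.

Since $D$ is bounded, the left-hand side of Eq. (A.2) with $x=x_j$ is an entire function of $\epsilon_1,\dots,\epsilon_j$. It vanishes for $\epsilon_i\ge0$, so all its Taylor coefficients vanish.

Only trajectories with at most one jump in each window contribute to the coefficient of $\epsilon_1\cdots\epsilon_j$. Those with fewer than $j$ jumps drop out by assumption. A trajectory with one jump in each window that ends in $x_j$ must visit $x_0,\dots,x_j$, as one sees by following it backwards.

Thus the integral of $D$ over $J_1\times\dots\times J_j$, with a continuous positive weight, is zero. Shrinking the windows and using continuity gives $D=0$ on the chosen trajectory.

### A.3. Necessity of Eq. (8) at the initial time

We allow an arbitrary starting time $s<t_f$ for later use. Let $\Phi$ be a weight on records in $[s,t_f]$ that start at $y$, with $\int\mathcal D[\mathbf y]\Phi^2w_-^n<\infty$. Assume that, for some $C>0$ and all trajectories,

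$$\int\mathcal D[\mathbf y]\,\mathcal P_m[\mathbf y|\mathbf z]\,\Phi=C\exp\int_s^{t_f}dt\,c_t(z(t)). \tag{A.3}$$

We show that Eq. (8) is solvable at $(s,y)$, with $b\ge0$ if $\Phi\ge0$.

Take $z(t)=x$ in the window $[s,s+h)$, followed by a fixed state that does not depend on $x$. The right-hand side of Eq. (A.3) is $C_h[1+hc_s(x)+o(h)]$, where $C_h$ is independent of $x$ and tends to some $C_0>0$.

Split the left-hand side according to the number of detector jumps in the window. For records with one such jump, the second factor in Eq. (A.1) is $O(h^{1/2})$. For records with two or more it is $O(h)$. In both cases the first factor tends to zero as $h\to0$. This gives three contributions.

- Records with no jump contribute $e^{-hw_y(x)}A_h$, with $A_h$ independent of $x$.
- Records with one jump contribute $\sum_{y'}w_{yy'}(x)B_h(y')+o(h)$. Here $B_h(y')$ is the integral, over the records that jump to $y'$, of $\Phi$ times the density of the record after $s+h$. It is independent of $x$, of order $o(h^{1/2})$, and non-negative if $\Phi\ge0$. The omitted waiting factor is $1+O(h)$, which accounts for the error term.
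- Records with two or more jumps contribute $o(h)$.

Comparing the two sides shows first that $A_h\to C_0$, and then that

$$c_s(x)+w_y(x)=\frac{A_h-C_h}{hC_0}+\sum_{y'\ne y}\frac{B_h(y')}{hC_0}\,w_{yy'}(x)+o(1)\quad\text{for all }x . \tag{A.4}$$

The vector $c_s+w_y$ is therefore a limit of linear combinations of the constant vector and the $w_{yy'}$. If $\Phi\ge0$, the coefficients of the $w_{yy'}$ are non-negative.

Linear subspaces and finitely generated cones in a finite-dimensional space are closed. Hence $c_s+w_y=a+\sum_{y'}b(y')w_{yy'}$, with $b\ge0$ if $\Phi\ge0$. This is Eq. (8). Together with Result 1, the case $s=0$ proves the first claim of Result 3(ii).

### A.4. Superposition of trajectories and necessity at later times

Let $p_t(x)$ be real, bounded and piecewise continuous on $[0,s]$, with $\sum_xp_t(x)=1$. It may be negative. Define

$$\bar w_{yy'}(t)=\sum_xp_t(x)w_{yy'}(x),\qquad\bar c_t=\sum_xp_t(x)c_t(x).$$

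*We claim that Eq. (5) remains true if, on $[0,s]$, the detector rates are replaced by $\bar w$ and $c_t(z(t))$ is replaced by $\bar c_t$.*

Divide $[0,s]$ into $M$ cells of length $\delta=s/M$, and fix the trajectory after $s$. Sum Eq. (5) over all trajectories that are constant on each cell, with coefficients $\prod_ip_i(x_i)$. Here $x_i$ is the state in cell $i$, and $p_i$ is $p_t$ at the start of that cell.

On the right-hand side, cell $i$ contributes $1+\sum_xp_i(x)\int_{\text{cell}}c_t(x)\,dt+O(\delta^2)$. The product tends to $\exp\int_0^s\bar c_t\,dt$.

On the left-hand side, the summed density also factorizes over cells. Let $K=\sup_t\sum_x|p_t(x)|\ge1$.

- A cell without a detector jump contributes $1-\delta\sum_xp_i(x)w_y(x)+O(\delta^2)$. Its modulus is at most $1+Krw_+\delta$.
- A cell with $\nu\ge1$ jumps contributes at most $(Kw_+)^\nu$ in modulus.

For a given record and large $M$, each cell contains at most one jump. The factor of such a cell tends to the corresponding $\bar w_{yy'}$, unless the jump time is a discontinuity of $p_t$. The summed density therefore converges almost everywhere to Eq. (7) with the barred rates on $[0,s]$. It is bounded by $e^{Krw_+s}(Kw_+)^n$, so Eq. (A.1) permits dominated convergence. This proves the claim.

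Now let $y$ be lockable. The constant vector is not in the span of the $w_{yy'}$. There is therefore a time-independent $p$ with $\sum_xp(x)=1$ and $\bar w_{yy'}=0$ for all $y'$.

Start the detector at $y$ and apply the claim with this $p$. On $[0,s]$ the barred density is one for the record that stays at $y$, and zero for all others. The restriction of $\Phi$ to records that stay at $y$ until $s$ thus satisfies Eq. (A.3), with

$$C=\exp\int_0^s\bar c_t\,dt>0 .$$

This restriction inherits square integrability and, where assumed, non-negativity. By A.3, Eq. (8) is solvable at $(s,y)$, which completes the proof of Result 3.

For $s=t_f$, the same argument shows that $\Phi$ equals $C>0$ on the constant record. This is the fact used in Result 4(iii).

### A.5. Sampling cost for the two-level system

The detector rates are $w_{01}=\Gamma\xi$ and $w_{10}=\Gamma(1-\xi)$, with $\xi=\eta+(1-2\eta)z$.

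*Lower bound.* The argument is of Chapman–Robbins type [22], applied to the superpositions of A.4 with $s=t_f$. Let $\mathcal P_0$ be the barred density for $p=(\tfrac12,\tfrac12)$, for which both rates equal $\Gamma/2$. Let $\mathcal P_1$ be the barred density for

$$p_t(1)=\frac12-\frac{v(t)}{2(1-2\eta)},$$

for which $\bar w_{01}=\Gamma(1-v)/2$ and $\bar w_{10}=\Gamma(1+v)/2$. By A.4, every correction obeys

$$\int\mathcal D[\mathbf y]\,\mathcal P_1\Phi=e^{-\beta\Delta\omega/2+S/2}.$$

Next, $\mathcal P_1^2/\mathcal P_0$ is a normalized jump density with rates $\Gamma(1\mp v)^2/2$, multiplied by $\exp\int dt\,\Gamma v^2/2$. Its integral is therefore $e^{S/2}$. The Cauchy–Schwarz inequality gives

$$\int\mathcal D[\mathbf y]\,\mathcal P_0\Phi^2\ge e^{-\beta\Delta\omega+S/2}. \tag{A.5}$$

On the other hand, $\int\mathcal D[\mathbf y]\mathcal P_m\Phi^2\le Re^{-2\beta W}$ on every trajectory. Average this over the cell trajectories of A.4 with $p=(\tfrac12,\tfrac12)$, and let $M\to\infty$. Fatou's lemma gives $\int\mathcal D[\mathbf y]\mathcal P_0\Phi^2\le Re^{-\beta\Delta\omega}$. Together with Eq. (A.5), this is Eq. (20).

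*Upper bounds.* Let $\Phi_t$ and $W_t$ be the weight (9) and the work accumulated up to time $t$. For a fixed trajectory put

$$m_y(t)=e^{2\beta W_t}\,\langle\Phi_t^2\,\delta_{y(t),y}\,|\,\mathbf z\rangle\ge0 .$$

A jump multiplies $\Phi_t^2$ by $b^2$. By Eq. (8), the diagonal rate is $2a-2c-w_y=(1-2b)w_y$. Hence

$$\begin{aligned}
\dot m_0/\Gamma&=(1+v)^2(1-\xi)m_1-(1-2v)\xi m_0,\\
\dot m_1/\Gamma&=(1-v)^2\xi m_0-(1+2v)(1-\xi)m_1 .
\end{aligned}$$

Define $m=m_0+m_1$, $\rho=m_1/m$ and $J=\xi(1-\rho)+(1-\xi)\rho$. Then $m(0)=1$ and

$$\frac{d}{dt}\ln m=\Gamma v^2J,\qquad \frac{\dot\rho}{\Gamma}=\xi-\rho-e,\qquad e=2vJ-v^2[\xi(1-\rho)-\rho J]. \tag{A.6}$$

Since $0\le J\le1-\eta$, we obtain $\ln R\le(1-\eta)S$ for every protocol. Also $|e|\le2|v|+v^2$.

With $\zeta=\rho-\tfrac12$, we have $J=\tfrac12-2\zeta(\xi-\tfrac12)$, and Eq. (A.6) gives $\xi-\tfrac12=\zeta+\dot\zeta/\Gamma+e$. Therefore

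$$J=\frac12-\frac1\Gamma\frac{d\zeta^2}{dt}-2\zeta^2-2\zeta e\le\frac12-\frac1\Gamma\frac{d\zeta^2}{dt}+\frac{e^2}2 .$$

For constant $v$, integrating and using $\zeta^2\le1/4$ yields

$$\ln m(t_f)\le\frac S2\big[1+(2|v|+v^2)^2\big]+\frac{v^2}4$$

on every trajectory. Since $v^2=S/(\Gamma t_f)$, this is Eq. (21).
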